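\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\OV}{\Omega_V}
\newcommand{\Fern}{\underline{\mathrm{Fern}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\let\phi\varphi
\let\setminus\smallsetminus
\let\leq\leqslant
\let\geq\geqslant

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{Mtheorem}{Main Theorem}
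\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Ferns and cross-ratios:\\ a short proof of Puttick's moduli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Summary}

Fix a finite field $\BF_q$ and an $\BF_q$-vector space $V$ of finite dimension $n\geq1$. Pink and Schieder compactified the Drinfeld period domain $\OV$ by a smooth projective scheme $B_V$, and Puttick proved that $B_V$ is the fine moduli space of $V$-ferns. These are stable curves of genus $0$, marked by $V\cup\{\infty\}$, on which $V\rtimes\BF_q^\times$ acts in a prescribed way. We give a short proof of Puttick's theorem.

The proof rests on the observation that the cross-ratios of a fern depend $\BF_q$-linearly on the marked point. This makes the moduli space of ferns a closed subscheme of $B_V$ containing $\OV$, and hence equal to $B_V$. No family of singular curves has to be constructed. Puttick's description of the universal fern follows as a corollary.

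\setcounter{section}{-1}
\section{Introduction}

\subsection{The period domain and its compactification}

The \emph{Drinfeld period domain} $\OV$ is what remains of $P_V:=\Proj(\Sym V)$ when all $\BF_q$-rational hyperplanes are removed. Over $\BF_q(t)$ it classifies Drinfeld $\BF_q[t]$-modules of rank $n$ with a level $(t)$ structure. In \cite{PS}, Pink and Schieder embed $\OV$ in a smooth closed subscheme $B_V$ of $\prod_{0\neq W\subset V}P_W$, with a normal crossings divisor as boundary. Linden \cite{Lin} identifies $B_V$ with an iterated blow-up of $P_V$.

\subsection{$V$-ferns}

A point of $\OV$ over a field $k$ is an injective $\BF_q$-linear map $V\to k$, taken up to scaling. It marks $\BP^1_k$ by the set $\hat V:=V\cup\{\infty\}$, and the group $G:=V\rtimes\BF_q^\times$ permutes the marked points through affine transformations. A \emph{$V$-fern} is a structure of the same kind in which $\BP^1_k$ may degenerate to a tree of projective lines (Definition \ref{def:fern}). The notion is due to Pink and was developed in the thesis of Puttick \cite{Put}.

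\subsection{Main theorem and outline of the proof}

For an $\BF_q$-scheme $S$, let $\Fern_V(S)$ be the set of $V$-ferns over $S$ up to isomorphism. The central result of \cite{Put} reads as follows.

\begin{Mtheorem}[Puttick; see Theorem \ref{thm:main} and Corollary \ref{cor:universal}]
On the category of all $\BF_q$-schemes, the functor $\Fern_V$ is represented by $B_V$.
\end{Mtheorem}

Our proof has three steps. We write $[w:v]$ for the position of the marked point $w$ in the coordinate that puts the marked points $0,v,\infty$ at $0,1,\infty$.

\subsubsection*{Step 1: Ferns form a proper scheme}
A stable marked curve is determined by its cross-ratios, and the fern axioms amount to equations in them. So $\Fern_V$ is represented by a closed subscheme $F_V$ of Knudsen's moduli space.

\subsubsection*{Step 2: Linearity}
The reflection $w\mapsto b-w$ belongs to $G$, and forces the relation
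\[ [b-a:b]=1-[a:b]. \]
It follows that $w\mapsto[w:v]$ is linear on every subspace $W\ni v$ on which it is finite. These linear forms define a morphism $\beta\colon F_V\to B_V$.

\subsubsection*{Step 3: Density}
The linear forms give back the cross-ratios. Thus $\beta$ is a proper monomorphism, that is, a closed immersion. Its image contains $\OV$, which is dense in the reduced scheme $B_V$. Therefore $\beta$ is an isomorphism.

\subsection{Relation to earlier work}

The only earlier proof we know of is the one in \cite[\S\S3--7]{Put}. It writes down a universal curve by explicit equations over charts indexed by flags. It checks flatness in local models, determines all fibers, computes a contraction of the family, and then compares an arbitrary fern with this family by induction on $\dim V$ and a gluing argument. None of these steps is needed here, and no result of \cite{Put} is used. Apart from general facts about schemes, our one input is Knudsen's theorem on stable marked curves (Theorem \ref{thm:knudsen}), on which \cite{Put} also depends.

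Several ingredients are not new. The morphism $\beta$ is in substance the one constructed in \cite[\S7.2]{Put}. The use of roots of unity in Proposition \ref{prop:equations} comes from \cite[\S4.2]{Put}, and properness appears as motivation in the introduction of \cite{Put}. Proposition \ref{prop:determine}, which says that cross-ratios determine a stable curve, goes back to Gerritzen, Herrlich and van der Put \cite{GHP}; see also Blume and Hille \cite{BlH}. Proposition \ref{prop:dense}, on the density of $\OV$, is due to Pink and Schieder. We prove both propositions, so that the whole argument is in view.

The analog of $B_V$ with subsets in place of subspaces is the moduli space of all stable marked curves of genus $0$; see Singh \cite{Sin} and Chen, Gibney and Krashen \cite{CGK}. Moduli of trees of lines with a group action were studied by Brinkmann and Herrlich \cite{BrH}, and fixed loci of groups permuting the marked points occur in recent work of Temkin \cite{Tem}. We do not rely on these papers. Our contribution is the derivation of linearity in Step 2, and the replacement of the explicit family by the argument of Steps 1 and 3.

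\section*{Outline}

\noindent\textbf{Section 1} treats the cross-ratios of a stable marked curve.

\noindent\textbf{Section 2} recalls $B_V$ and the density of $\OV$.

\noindent\textbf{Section 3} defines ferns, finds their equations and proves linearity.

\noindent\textbf{Section 4} proves the Main Theorem and identifies the universal fern.

\section*{Notation and conventions}

All schemes are over $\BF_q$. We regard $\BA^1$ as the complement of $\infty=(1:0)$ in $\BP^1$ through $t\mapsto(t:1)$. An element of $\BP^1(S)$ is \emph{finite} at $s\in S$ if its value there is not $\infty$. It is a regular function on the open set of such points. The expressions $1/t$ and $1-t$ denote automorphisms of $\BP^1$.

We use two general facts. First, a proper monomorphism is a closed immersion \cite[18.12.6]{EGA}, and whether a proper $S$-morphism is a monomorphism can be tested on the geometric fibers over $S$ \cite[17.2.6]{EGA}. Second, the preimage of a dense open subset of a reduced noetherian scheme under a flat morphism is schematically dense.

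\section{Stable marked curves of genus 0}

Let $I$ be a finite set with at least two elements, and put $\hat I:=I\sqcup\{\infty\}$.

\subsection{Moduli and contractions}

\begin{definition}
A \emph{stable $\hat I$-marked curve} over $S$ is a flat, proper, finitely presented $S$-scheme $C$ with pairwise disjoint sections $\lambda_i$, for $i\in\hat I$, of its smooth locus. Every geometric fiber must be a tree of projective lines meeting in nodes, in which each line carries at least three \emph{special} (that is, marked or singular) points. Isomorphisms are required to respect the sections.
\end{definition}

\begin{theorem}[Knudsen {\cite[2.1, 2.6, 2.7]{Kn1}}, see also \cite{Kn2}]\label{thm:knudsen}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Stable $\hat I$-marked curves have no non-trivial automorphisms. They have a fine moduli scheme $M_{\hat I}$, smooth and proper over $\BF_q$, in which the smooth curves form a dense open subset. If $|I|=2$, then $M_{\hat I}=\Spec\BF_q$.
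\item Let $I=J\sqcup\{x\}$ with $|J|\geq2$. Every stable $\hat I$-marked curve $C$ has a \emph{contraction} $\gamma\colon C\to C'$ to a stable $\hat J$-marked curve, compatible with isomorphisms, base change and the $\hat J$-markings. On each geometric fiber, $\gamma$ either is an isomorphism, or collapses one component to a point and is an isomorphism between the complements.
\item The marked curve $C'$ and its section $\gamma\circ\lambda_x$ determine $C$ up to isomorphism.
\end{enumerate}
\end{theorem}

\subsection{Cross-ratios}

Let $C$ be a stable $\hat I$-marked curve over $S$, and let $u\neq v$ in $I$. Contracting until only $u,v,\infty$ remain gives a morphism
\[ z_{uv}\colon C\longrightarrow\BP^1_S \qquad\text{with}\qquad \lambda_u\mapsto0,\quad\lambda_v\mapsto1,\quad\lambda_\infty\mapsto\infty. \]
It does not depend on the order of the contractions. Indeed, for smooth $C$ it is the unique isomorphism with these three values, and the part of the universal curve where the fibers are smooth is schematically dense. For $w\in I$ we define the \emph{cross-ratio}
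\[ [w:v]_u:=z_{uv}\circ\lambda_w\in\BP^1(S). \]
It is compatible with isomorphisms and base change. If $C=\BP^1_S$ and $\lambda_\infty=\infty$, then
\begin{equation}\label{eq:smooth}
[w:v]_u=\frac{\lambda_w-\lambda_u}{\lambda_v-\lambda_u}.
\end{equation}

\begin{lemma}\label{lem:identities}
The following hold for all $u,v,w,x\in I$ for which the symbols are defined.
\begin{enumerate}[label=(\alph*)]
\item $[u:v]_u=0$ and $[v:v]_u=1$.
\item $[v:w]_u=1/[w:v]_u$.
\item $[w:u]_v=1-[w:v]_u$.
\item $[x:v]_u=[x:w]_u\cdot[w:v]_u$ on the open set where both factors are finite.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $S=M_{\hat I}$. Each assertion compares two morphisms to $\BP^1$ from an open subscheme of $M_{\hat I}$. That subscheme is reduced and the smooth curves are dense in it. For smooth curves the assertions follow from \eqref{eq:smooth}.
\end{proof}

\subsection{Recovering a curve from its cross-ratios}

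Suppose first that $C$ lies over an algebraically closed field. For an irreducible component $E$, let $\rho_E\colon C\to E$ be the \emph{retraction}. It is the identity on $E$ and collapses each branch attached to $E$ to its point of attachment. For $u\neq v$, let $E_{uv}$ be the component where the three paths joining $\lambda_u,\lambda_v,\lambda_\infty$ in the tree meet. It is the only component on which these three points have pairwise distinct retractions.

\begin{lemma}\label{lem:fibers}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The map $z_{uv}$ is the retraction onto $E_{uv}$ followed by an isomorphism $E_{uv}\to\BP^1$.
\item Every component $E$ has the form $E_{uv}$. Here $u$ can be any element of $I$ with $\rho_E(\lambda_u)\neq\rho_E(\lambda_\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:knudsen}(b), the map $z_{uv}$ is an isomorphism on one component and constant on each of the others. So it factors through the retraction onto that component, which must be $E_{uv}$ because $z_{uv}$ separates $\lambda_u,\lambda_v,\lambda_\infty$. This proves (a).

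By stability, every branch attached to $E$ carries a marked point. Hence $\rho_E$ maps the marked points onto the special points of $E$. There are at least three of those, which proves (b).
\end{proof}

\begin{remark}
By (a), the component $E_{uv}$ is the schematic closure of the \'etale locus of $z_{uv}$. For a curve over an arbitrary field $k$, all geometric components and their retractions are therefore defined over $k$, and the lemma holds over $k$.
\end{remark}

\begin{proposition}\label{prop:determine}
Let $C$ be a stable $\hat I$-marked curve over an arbitrary scheme $S$.
\begin{enumerate}[label=(\alph*)]
\item The morphism $(z_{uv})\colon C\to S\times\prod_{u\neq v}\BP^1$ is a closed immersion.
\item The cross-ratios $[w:v]_u$ determine $C$ up to isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The morphism is proper, so we may work over an algebraically closed field. By Lemma \ref{lem:fibers} we have to show that the retractions separate points and tangent vectors. Given points $p\neq p'$, take a shortest chain of components $E_1,\dots,E_m$ with $p\in E_1$ and $p'\in E_m$. Then $\rho_{E_1}$ fixes $p$, and sends $p'$ to itself if $m=1$ and to the node $E_1\cap E_2\neq p$ otherwise. At a smooth point of $C$ lying on $E$, the map $\rho_E$ is a local isomorphism. At a node $p\in E\cap E'$ we have $T_pC=T_pE\oplus T_pE'$, and $\rho_E$ and $\rho_{E'}$ induce the two projections.

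(b) We use induction on $|I|$. For $|I|=2$ there is only one curve. Otherwise take $\gamma\colon C\to C'$ as in Theorem \ref{thm:knudsen}(b). For $u\neq v$ in $J$ we have $z_{uv}=z'_{uv}\circ\gamma$, where $z'_{uv}$ refers to $C'$. So the cross-ratios of $C'$ are among those of $C$, and they determine $C'$. The section $\sigma:=\gamma\circ\lambda_x$ satisfies $z'_{uv}\circ\sigma=[x:v]_u$, so by (a) it is determined as well. Now apply Theorem \ref{thm:knudsen}(c).
\end{proof}

\section{The scheme $B_V$}

For a subspace $0\neq W\subset V$, an $S$-valued point of $P_W=\Proj(\Sym W)$ is a subsheaf $\CE_W\subset W\otimes\CO_S$ with invertible quotient.

\begin{definition}[{\cite[\S10]{PS}}]
The closed subscheme $B_V\subset\prod_{0\neq W\subset V}P_W$ consists of the tuples $(\CE_W)_W$ with $\CE_{W'}\subset\CE_W$ whenever $W'\subset W$.
\end{definition}

Over a local ring $R$, the module $\CE_W$ is the kernel of the $R$-linear extension of an $\BF_q$-linear map $\ell_W\colon W\to R$. This map has a unit among its values and is unique up to a unit factor. The condition defining $B_V$ then reads
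\begin{equation}\label{eq:BV}
\ell_W|_{W'}\in R\cdot\ell_{W'}\qquad\text{for all }0\neq W'\subset W.
\end{equation}
If $\ell_V(v)$ is a unit for all $v\neq0$, then \eqref{eq:BV} forces $\ell_W=\ell_V|_W$ up to a unit. Thus $B_V\to P_V$ is an isomorphism over $\OV$, and we view $\OV$ as an open subscheme of $B_V$.

\begin{proposition}[{\cite[\S10]{PS}}]\label{prop:dense}
The scheme $B_V$ is reduced, and $\OV$ is dense in it.
\end{proposition}

\begin{proof}
Let $Z$ be the closure of $\OV$ with its reduced structure. It suffices to show that every point $(\ell_W)_W$ of $B_V$ with values in a local ring $(R,\Fm)$ lies in $Z(R)$. We use the coordinates of \cite{PS} to lift it to an integral domain.

Starting from $V_n:=V$, choose for $i=n,\dots,1$ a hyperplane $V_{i-1}\subset V_i$ containing the proper subspace $\ell_{V_i}^{-1}(\Fm)$, and a vector $b_i\in V_i\setminus V_{i-1}$. Scale $\ell_i:=\ell_{V_i}$ so that $\ell_i(b_i)=1$. For $i\geq2$ we have $\ell_i|_{V_{i-1}}=t_i\ell_{i-1}$ with $t_i\in R$. Hence $\ell_i(b_j)=t_{j+1}\cdots t_i$ for $j\leq i$.

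Map $\BF_q[T_2,\dots,T_n]$ to $R$ by $T_i\mapsto t_i$, and let $A$ be its localization at the preimage of $\Fm$. Lift $\ell_i$ to the linear map $L_i\colon V_i\to A$ with $L_i(b_j)=T_{j+1}\cdots T_i$. For $W\neq0$ put $L_W:=L_i|_W$, where $i$ is minimal with $W\subset V_i$. As $W\not\subset V_{i-1}$, the map $\ell_i|_W$ takes a unit value. So $L_W$ takes a unit value too, and $\ell_i|_W$ is a unit multiple of $\ell_W$. The $L_W$ satisfy \eqref{eq:BV}, and thus define a morphism $\Spec A\to B_V$ through which the given point factors. Since $L_n$ is injective, the generic point of the integral scheme $\Spec A$ maps to $\OV$. Hence this morphism factors through $Z$.
\end{proof}

\section{$V$-ferns: definition and properties}

\subsection{Definition of a $V$-fern}

We view $G=V\rtimes\BF_q^\times$ as the group of maps $w\mapsto\xi w+v$ of $V$, and let it fix $\infty$.

In a stable $\hat V$-marked curve over a field, the components on the path from $\lambda_0$ to $\lambda_\infty$ form the \emph{chain from $0$ to $\infty$}. The path enters such a component $E$ at $x_E:=\rho_E(\lambda_0)$ and leaves it at $y_E:=\rho_E(\lambda_\infty)$. The members of the chain are exactly the components on which these two retractions differ.

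\begin{definition}[{\cite[\S3.2]{Put}}]\label{def:fern}
A \emph{$V$-fern} over $S$ consists of a stable $\hat V$-marked curve $C$ and a homomorphism $\phi\colon G\to\Aut_S(C)$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item We have $\phi_g\circ\lambda_w=\lambda_{gw}$ for all $g\in G$ and $w\in\hat V$.
\item In every fiber $C_s$, each member $E$ of the chain from $0$ to $\infty$ has a coordinate $E\cong\BP^1_{k(s)}$ with $x_E\mapsto0$ and $y_E\mapsto\infty$ in which every $\xi\in\BF_q^\times$ acts as multiplication by $\xi$.
\end{enumerate}
Two ferns are \emph{isomorphic} if their underlying marked curves are.
\end{definition}

In \cite{Put} the action is also required to be faithful, which follows from (1).

\begin{example}\label{ex:standard}
Fix $0\neq v_0\in V$. For $v\in V$ the ratio $v/v_0$ is a regular function on $\OV$, and it is invertible if $v\neq0$. Mark $\OV\times\BP^1$ by $\lambda_v:=v/v_0$ and $\lambda_\infty:=\infty$, and let $w\mapsto\xi w+v$ act by $t\mapsto\xi t+v/v_0$. We call the result the \emph{standard fern} over $\OV$.
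\end{example}

\subsection{Equations for $V$-ferns}

From now on we abbreviate $[w:v]:=[w:v]_0$.

\begin{proposition}\label{prop:equations}
A stable $\hat V$-marked curve over $S$ carries at most one fern structure. It carries one if and only if
\begin{align}
[gw:gv]_{gu}&=[w:v]_u &&\text{for all $g\in G$ and $u,v,w\in V$ with $u\neq v$},\label{eq:invariant}\\
[\xi v:v]&=\xi &&\text{for all $\xi\in\BF_q^\times$ and $0\neq v\in V$}.\label{eq:scalar}
\end{align}
In particular, $\Fern_V$ is represented by a closed subscheme $F_V\subset M_{\hat V}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:determine}(b), the equations \eqref{eq:invariant} hold if and only if there is an isomorphism $\phi_g\colon(C,(\lambda_w)_w)\to(C,(\lambda_{gw})_w)$ for every $g$. Such isomorphisms are unique, so they automatically satisfy $\phi_g\phi_h=\phi_{gh}$. Thus \eqref{eq:invariant} is equivalent to the existence of an action with property (1), and this action is unique. Assume that it exists.

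By Lemma \ref{lem:fibers}, the chain from $0$ to $\infty$ in a fiber $C_s$ consists of the components $E=E_{0v}$. The coordinates on $E$ with $x_E\mapsto0$ and $y_E\mapsto\infty$ are the non-zero multiples of $z_{0v}$. Since $\phi_\xi$ fixes $\lambda_0$ and $\lambda_\infty$, it preserves $E$, commutes with $\rho_E$, and fixes $x_E$ and $y_E$. So on $C_s$ we have $z_{0v}\circ\phi_\xi=a\cdot z_{0v}$ for some $a\in k(s)^\times$. Evaluating at $\lambda_v$ gives $a=[\xi v:v](s)$. Property (2) therefore says precisely that \eqref{eq:scalar} holds in every residue field of $S$.

It remains to see that \eqref{eq:scalar} then holds on $S$ itself. The cross-ratio $c:=[\xi v:v]$ is finite everywhere, and by \eqref{eq:invariant} it equals $[\xi^{i+1}v:\xi^iv]$ for all $i$. Lemma \ref{lem:identities}(d) gives $c^{q-1}=[v:v]=1$, that is, $\prod_{\eta\in\BF_q^\times}(c-\eta)=0$. The factors with $\eta\neq\xi$ vanish nowhere and are thus units. Hence $c=\xi$.

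Finally, \eqref{eq:invariant} and \eqref{eq:scalar} are equalities of morphisms to the separated scheme $\BP^1$, so they define a closed subscheme of $M_{\hat V}$.
\end{proof}

\subsection{Linearity of the cross-ratios}

Let $C$ be a $V$-fern over $S$. For a subspace $W\subset V$ and $0\neq v\in W$, let $S_{W,v}\subset S$ be the open subscheme where $[w:v]$ is finite for all $w\in W$. Define
\[ \ell_{W,v}\colon W\longrightarrow\CO_S(S_{W,v}),\qquad w\mapsto[w:v]. \]

\begin{lemma}[Key Lemma]\label{lem:key}
Let $0\neq W\subset V$ be a subspace.
\begin{enumerate}[label=(\alph*)]
\item The open sets $S_{W,v}$ with $0\neq v\in W$ cover $S$.
\item Each $\ell_{W,v}$ is $\BF_q$-linear.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $s\in S$. For non-zero $v,w\in W$, write $w\preceq v$ if $[w:v]$ is finite at $s$. This relation is total by Lemma \ref{lem:identities}(b) and transitive by Lemma \ref{lem:identities}(d). So it has a greatest element $v$, and $s\in S_{W,v}$.

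(b) Write $\ell:=\ell_{W,v}$. For $a,b\in W$ with $b\neq0$, Lemma \ref{lem:identities}(d) says that
\begin{equation}\label{eq:ratio}
\ell(a)=[a:b]\,\ell(b)\qquad\text{wherever $[a:b]$ is finite.}
\end{equation}
Together with \eqref{eq:scalar} and $\ell(0)=0$, this shows that $\ell$ commutes with scalars. It remains to prove $\ell(b-a)=\ell(b)-\ell(a)$ for non-zero $a,b\in W$. This assertion is local, and exchanging $a$ with $b$ only changes the sign of both sides. By Lemma \ref{lem:identities}(b) we may therefore assume that $[a:b]$ is finite. Apply \eqref{eq:invariant} to the reflection $w\mapsto b-w$, and then use Lemma \ref{lem:identities}(c):
\[ [b-a:b]_0=[a:0]_b=1-[a:b]_0. \]
In particular $[b-a:b]$ is finite. Multiplying by $\ell(b)$ and using \eqref{eq:ratio} gives the assertion.
\end{proof}

\begin{remark}
Translations alone would not suffice over a non-reduced base. Let $q$ be an odd prime and $V=\BF_q$, and mark the projective line over $\BF_q[\varepsilon]/(\varepsilon^2)$ by $\lambda_i=i+\binom i2\varepsilon$ and $\lambda_\infty=\infty$. The closed fiber is a fern, and $t\mapsto(1+\varepsilon)t+1$ sends $\lambda_i$ to $\lambda_{i+1}$. But $[2:1]=2+\varepsilon$.
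\end{remark}

\section{The moduli space of $V$-ferns}

\begin{theorem}[Main Theorem]\label{thm:main}
The morphism $\beta\colon F_V\to B_V$ constructed below is an isomorphism. Hence $B_V$ represents $\Fern_V$.
\end{theorem}

\subsection{The representing morphism}

Let $C$ be a $V$-fern over $S$. By the Key Lemma, $\ell_{W,v}$ extends to a homomorphism $W\otimes\CO_S\to\CO_S$ over $S_{W,v}$. It is surjective because $\ell_{W,v}(v)=1$. Let $\CE_{W,v}$ be its kernel. For $0\neq v'\in W'\subset W$, equation \eqref{eq:ratio} gives
\[ \ell_{W,v}|_{W'}=\ell_{W,v}(v')\cdot\ell_{W',v'}\qquad\text{on }S_{W,v}\cap S_{W',v'}, \]
so $\CE_{W',v'}\subset\CE_{W,v}$ there. The case $W'=W$ shows that the $\CE_{W,v}$ glue to a subsheaf $\CE_W\subset W\otimes\CO_S$ with invertible quotient. The general case shows that $(\CE_W)_W$ lies in $B_V(S)$. The construction depends only on the cross-ratios and commutes with base change. It therefore defines a morphism $\beta\colon F_V\to B_V$.

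\begin{proposition}\label{prop:mono}
The morphism $\beta$ is a monomorphism.
\end{proposition}

\begin{proof}
Let $v,w\in V$ with $v\neq0$, and let $W$ be their span. Their images $\bar v,\bar w$ generate the invertible sheaf $(W\otimes\CO_S)/\CE_W$. We claim that
\[ [w:v]=(\bar w:\bar v)\qquad\text{in }\BP^1(S). \]
Locally the right-hand side is $(\ell(w):\ell(v))$, where $\ell=\ell_{W,x}$ for some $x$. Near any point, either $[w:v]$ is finite, or $w\neq0$ and $[v:w]=1/[w:v]$ is finite. By \eqref{eq:ratio} we have $\ell(w)=[w:v]\,\ell(v)$ in the first case and $\ell(v)=[v:w]\,\ell(w)$ in the second. The claim follows in both cases.

Since $[w:v]_u=[w-u:v-u]$ by \eqref{eq:invariant}, the tuple $(\CE_W)_W$ determines all cross-ratios of $C$. By Proposition \ref{prop:determine}(b) it determines $C$ up to isomorphism.
\end{proof}

\subsection{Remainder of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
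The scheme $F_V$ is proper, being closed in $M_{\hat V}$, and $B_V$ is separated. So $\beta$ is a proper monomorphism, and hence a closed immersion. The standard fern of Example \ref{ex:standard} has $[w:v]=w/v$, so $\beta$ sends it to the inclusion $\OV\hookrightarrow B_V$. The image of $\beta$ thus contains $\OV$. By Proposition \ref{prop:dense}, the only closed subscheme of $B_V$ containing $\OV$ is $B_V$ itself.
\end{proof}

\subsection{The universal $V$-fern}

The precise form of Puttick's theorem \cite[Theorem 7.1]{Put} also names the universal fern. Put $\Sigma:=V\times(V\setminus\{0\})$, keep $v_0$ as in Example \ref{ex:standard}, and consider
\[ f_V\colon\OV\times\BA^1\longrightarrow B_V\times(\BP^1)^\Sigma,\qquad (p,t)\mapsto\Bigl(p,\,\bigl(t-\tfrac{v}{v_0}:\tfrac{w}{v_0}\bigr)_{(v,w)\in\Sigma}\Bigr). \]
As in \cite[\S6.1]{Put}, let $\CC_V$ be the scheme-theoretic image of $f_V$.

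\begin{corollary}\label{cor:universal}
Over $\OV$, the scheme $\CC_V$ is the curve underlying the standard fern. The marking and the $G$-action extend uniquely to $\CC_V$, and make it the universal $V$-fern over $B_V$.
\end{corollary}

\begin{proof}
Let $C\to B_V$ be the universal fern given by Theorem \ref{thm:main}. By Proposition \ref{prop:determine}(a), the morphisms $z_{v,v+w}$ embed $C$ as a closed subscheme of $B_V\times(\BP^1)^\Sigma$. Over $\OV$ the fern $C$ is the standard one, where $z_{v,v+w}=(t-v/v_0)/(w/v_0)$. So the embedding restricts to $f_V$ on $\OV\times\BA^1$. This open subscheme is schematically dense in $C$, by Proposition \ref{prop:dense} and the flatness of $C\to B_V$. Hence the image of $C$ is $\CC_V$. The extensions are unique by density.
\end{proof}

\end{document}
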